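\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notations}
\newtheorem{ass}[definition]{Assumptions}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
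\title{Short Time Existence and Non-Existence\\ for the CR Torsion Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the short time existence problem for the torsion flow, the CR analogue of the Ricci flow proposed by Chang, van Koert and Wu. On every closed strictly pseudoconvex CR manifold, the flow has no smooth solution for a generic initial contact form. If the sign of the torsion term is reversed, a solution exists if and only if the initial CR structure is locally embeddable, and it is unique. In particular, the reversed flow is always solvable in dimensions at least five. The existence proof rewrites the problem as a scaled curvature flow of a hypersurface coupled to a diffusion equation on it, and deforms the linearized system into one that splits.
\end{abstract}

\section{Introduction}

We decide whether the CR torsion flow can be solved for a short time. Let $M$ be a closed connected manifold of dimension $2n+1\geq3$ with a fixed contact distribution $\xi$. For a real parameter $a$, we study the system
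\begin{subequations}\label{flow}
\begin{align}
\partial_tJ&=-2aA,\\
\partial_t\theta&=-2W\theta
\end{align}
\end{subequations}
for strictly pseudoconvex CR structures $J$ on $\xi$ and contact forms $\theta$ with kernel $\xi$. Here $A$ is the torsion and $W$ is the scalar curvature of the Tanaka--Webster connection of $(J,\theta)$. A solution on $[0,\tau]$ is always meant to be smooth on $M\times[0,\tau]$.

The case $a=0$ is the CR Yamabe flow. The case $a=-1$ is the \emph{torsion flow}, which Chang, van Koert and Wu \cite{CKW} introduced as the counterpart of the Ricci flow in CR geometry. Their choice of sign comes from the CR Einstein--Hilbert functional: the variation formulas \eqref{var} below give
\[
\frac{d}{dt}\int_MW\,\theta\wedge(d\theta)^n
=2n\int_M\big(aA_{\alpha\beta}A_{\bar\alpha\bar\beta}-W^2\big)\,\theta\wedge(d\theta)^n,
\]
so this functional is non-increasing if $a\leq0$. They leave open whether the torsion flow has a short time solution for general initial values \cite[Section 1.1]{CKW}.

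The answer is negative in every dimension. For $a<0$ and any $J_0$, the contact forms $\theta_0$ for which \eqref{flow} has a solution starting at $(J_0,\theta_0)$ form a meagre set (Theorem \ref{thmB}). The failure is due to the sign. For $0<a<2n(n+1)$, and thus for $a=1$, a solution exists exactly if $J_0$ is locally embeddable, and it is unique (Theorem \ref{thmA}). Local embeddability is automatic for $n\geq2$.

Earlier existence results concern special initial values. Homogeneous structures, for which the flow is an ODE, are treated in \cite{CKW}. That paper also sketches a Nash--Moser argument under the hypothesis that a pseudo-Einstein condition is preserved, and notes that this hypothesis fails in general. The preprint \cite{CW} of Chang and Wu states an existence theorem for initial values whose Webster curvature is CR pluriharmonic. We do not use that statement, and Theorem \ref{thmB} makes no assertion about this special class. Closest to our viewpoint is the work of Cheng \cite{Ch1,Ch2}, who builds integrable almost complex structures from flows of three-dimensional CR structures in order to study whether given solutions stay embeddable. Deformations of CR structures induced by moving hypersurfaces are also studied by Curry and Ebenfelt \cite{CE}. Flows of real hypersurfaces driven by the Levi form, without a coupled unknown, go back to Huisken and Klingenberg \cite{HK} and to Bryant \cite{Br}.

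Our approach comes from the work of Abels, B\"urger and Garcke \cite{ABG} on a mean curvature flow whose speed is scaled by a concentration diffusing on the surface. They describe the surface by a height function and solve the two equations one after the other. We show in Section \ref{secGeo} that \eqref{flow} conceals a system of this kind. For $a>0$ and after rescaling time, it is equivalent to
\begin{subequations}\label{coupled}
\begin{align}
V&=\big(e^{-c}K_{\mathrm{Levi}}\big)^{1/(n+2)},\\
nNc&=\Delta_bc-2\tr\mathrm{Ric}_\Omega-\big(n(n+2)-a\big)r
\end{align}
\end{subequations}
for a hypersurface moving with normal velocity $V$ in a complex manifold and a function $c$ on it. Here $K_{\mathrm{Levi}}$ is the determinant of the Levi form, $N$ is a time derivative along the motion, $\mathrm{Ric}_\Omega$ is a fixed form and $r$ is the transverse curvature of the family of hypersurfaces.

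The splitting ansatz of \cite{ABG} needs two additions. First, $r$ is of top order, so the linearized system is triangular only for $a=n(n+2)$. We split at this value and reach the others by the method of continuity. Second, the diffusion acts only along a distribution that depends on the height function. We therefore replace the contraction argument by the Nash--Moser theorem, following Hamilton \cite{H1}. This is done in Section \ref{secEx}. For $a<0$ the hypersurface would have to move to its pseudoconcave side. Section \ref{secNon} treats this case intrinsically, using an indefinite Lyapunov functional in the spirit of Chetaev's instability theorem and a Baire category argument. The range $a\geq2n(n+1)$ is not treated.

\section{Preliminaries}

Throughout, we use the abbreviations
\begin{equation}\label{const}
\Lambda:=-\Delta_b,\qquad B:=2(n+1),\qquad \mu:=n(n+2)-a,\qquad K:=\Lambda^2-\mu T^2,
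\end{equation}
where $\Delta_b$ is the sub-Laplacian and $T$ is the Reeb field.

\subsection{Pseudohermitian Calculus}

A pseudohermitian structure $(J,\theta)$ consists of a contact form $\theta$ with kernel $\xi$ and an integrable CR structure $J$ on $\xi$ such that $d\theta(\cdot,J\cdot)$ is positive definite. We follow the conventions of \cite{Lee}, work in unitary frames $Z_\alpha$ of $\xi^{1,0}$ and sum over repeated indices. Thus
\begin{gather*}
d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
d\theta^\alpha=\theta^\beta\wedge\omega_\beta{}^\alpha+A_{\bar\alpha\bar\beta}\,\theta\wedge\theta^{\bar\beta},\\
A=A_{\bar\alpha\bar\beta}\,\theta^{\bar\beta}\otimes Z_\alpha+A_{\alpha\beta}\,\theta^\beta\otimes Z_{\bar\alpha}=-\tfrac12J\cL_TJ,\qquad
W=R_{\alpha\bar\alpha\beta\bar\beta}=d\omega_\alpha{}^\alpha(Z_\beta,Z_{\bar\beta}).
\end{gather*}
These are also the conventions of \cite{CKW}. The tensor $A_{\alpha\beta}$ is symmetric, and the curvature tensor $R$ has the symmetries of a K\"ahler curvature tensor. We set $\cR:=(R,A)$.

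All tensors are sections of tensor powers of $\xi\otimes\C$. We write $\nabla$ for the Tanaka--Webster derivative \emph{in the directions of $\xi$} and $\nabla_0$ for the derivative along $T$. With respect to $\theta\wedge(d\theta)^n$, the operator $\nabla_0$ is skew-symmetric and $\Lambda=\nabla^*\nabla=-\nabla_\alpha\nabla_{\bar\alpha}-\nabla_{\bar\alpha}\nabla_\alpha$. The symbol $S*S'$ denotes a bilinear expression with constant coefficients in unitary frames, and $1*S$ a linear one. From \cite[Section 2]{Lee} we take the commutation rules
\begin{equation}\label{comm}
\begin{gathered}
{}[\nabla_{\bar\beta},\nabla_\alpha]S=i\delta_{\alpha\beta}\nabla_0S+\cR*S,\qquad
[\nabla_\alpha,\nabla_\beta]S=\cR*S,\\
[\nabla_0,\nabla]S=\cR*\nabla S+\nabla\cR*S,
\end{gathered}
\end{equation}
the Bianchi identities
\begin{equation}\label{bianchi}
\begin{gathered}
A_{\alpha\beta,\gamma}=A_{\alpha\gamma,\beta},\qquad TW=2\re A_{\alpha\beta,\bar\alpha\bar\beta},\\
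R_{\alpha\bar\beta\gamma\bar\nu,\iota}-R_{\alpha\bar\beta\iota\bar\nu,\gamma}=1*\nabla A,\qquad
\nabla_0R=1*\nabla^2A+A*A,
\end{gathered}
\end{equation}
and the transformation laws for $\hat\theta=e^u\theta$,
\begin{equation}\label{conf}
\hat A_{\alpha\beta}=e^{-u}(A_{\alpha\beta}+iu_{\alpha\beta}-iu_\alpha u_\beta),\qquad
\hat W=e^{-u}\big(W+(n+1)\Lambda u-n(n+1)u_\alpha u_{\bar\alpha}\big).
\end{equation}

Along a family with $\partial_tJ=2E$ and $\partial_t\theta=2\eta\theta$, time derivatives of tensors are taken componentwise in a unitary coframe moving by $\partial_t\theta^\alpha=2i\eta_{\bar\alpha}\theta+\eta\theta^\alpha-iE_{\bar\alpha\bar\beta}\theta^{\bar\beta}$. Differentiating the structure equations gives the standard formulas (see e.g.\ \cite[Section 3]{CW})
\begin{equation}\label{var}
\begin{aligned}
\partial_tA_{\alpha\beta}&=2i\eta_{\alpha\beta}+i\nabla_0E_{\alpha\beta}-2\eta A_{\alpha\beta},\\
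\partial_tW&=B\Lambda\eta+2\re\big(iE_{\alpha\beta,\bar\alpha\bar\beta}-nA_{\bar\alpha\bar\beta}E_{\alpha\beta}\big)-2\eta W.
\end{aligned}
\end{equation}
Under \eqref{flow}, the same computation shows that $\partial_t\omega_\beta{}^\alpha$ has the form $1*\nabla\cR$ on $\xi$ and $1*\nabla^2\cR+\cR*\cR$ on $T$. Hence
\begin{equation}\label{tcomm}
[\partial_t,\nabla]S=\cR*\nabla S+\nabla\cR*S,\qquad \partial_t\cR=1*\nabla^2\cR+\cR*\cR.
\end{equation}

\subsection{Function Spaces}

We denote the $L^2$ product and norm on $(M,J,\theta)$ by $\la\cdot,\cdot\ra$ and $\|\cdot\|$, and the Folland--Stein norms by $\|S\|_k:=\sum_{j\leq k}\|\nabla^jS\|$. The symbol $H^k$ is reserved for ordinary Sobolev spaces. For $Q:=M\times[0,\tau]$, let
\[
\cF:=\{f\in C^\infty(Q)\mid \partial_t^jf(\cdot,0)=0\text{ for all }j\geq0\},
\]
graded by the norms of $H^k(Q)$. This is a tame Fr\'echet space in the sense of \cite{H2}. Indeed, extension by zero into the tame space $C^\infty(M\times[-\tau,\tau])$ has a tame left inverse, obtained by subtracting the Seeley extension of $f|_{t\leq0}$ from $f$. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ near $0$. By Taylor's theorem,
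\begin{equation}\label{cut}
\chi(t/\varepsilon)f\to0\quad\text{in }\cF\text{ as }\varepsilon\to0,\text{ for every }f\in\cF.
\end{equation}

\subsection{Geometric Setting}\label{secGeo}

Let $I$ be a formally integrable almost complex structure on a manifold $X$ of real dimension $2n+2$, possibly with boundary. Set $\cD f:=-d(df\circ I)=2i\partial\bar\partial f$. For a real function $t$ on $X$ without critical points, let
\[
\theta:=dt\circ I,\qquad \xi:=\ker dt\cap\ker\theta,\qquad J:=I|_\xi.
\]
We call $t$ \emph{admissible} if $d\theta(\cdot,J\cdot)$ is positive definite on $\xi$. Each level set then carries a pseudohermitian structure. Let $T$ be its Reeb field and $N:=IT$, so that $Nt=1$ and $\theta(N)=0$. Extend the forms $\theta^\alpha$ by $\theta^\alpha(N)=0$. As $d\theta=-\cD t$ has type $(1,1)$, we have
\begin{equation}\label{dtheta}
d\theta=i\theta^\alpha\wedge\theta^{\bar\alpha}+r\,\theta\wedge dt
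\end{equation}
on $X$. Up to normalization, $r$ is the transverse curvature of Graham and Lee \cite{GL}. The following lemma is of the type used in \cite{Ch1,Ch2}.

\begin{lemma}\label{corr}
\begin{enumerate}
\item[(i)] The flow of $N$ preserves $\xi$. If it is used to identify the level sets of $t$, then $\partial_tJ=-2A$ and $\partial_t\theta=-r\theta$.
\item[(ii)] Conversely, let $(J,\theta)$ be a family of pseudohermitian structures on $(M,\xi)$ with $\partial_tJ=-2A$. Then $I|_\xi:=J$ and $IT:=\partial_t$ define a formally integrable structure on $M\times[0,\tau]$. The function $t$ is admissible and induces the given family, with $N=\partial_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{dtheta}, $\cL_N\theta=-r\theta$ and $\cL_T\theta=r\,dt$, while $\cL_Ndt=\cL_Tdt=0$. So $N$ and $T$ preserve $\xi$. Inserting $T$ into the Nijenhuis tensor gives $\cL_NI-I\cL_TI$, whose restriction to $\xi$ is $\cL_NJ+2A$. This proves (i). In (ii), the same formula shows that the Nijenhuis tensor vanishes on $T\times\xi$, and hence on $IT\times\xi$. It vanishes on $(T,IT)$ for algebraic reasons, and on $\xi\times\xi$ because $J$ is integrable.
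\end{proof}

Fix a Hermitian metric on $X$ with volume form $\Omega$. Its Chern--Ricci form is $\mathrm{Ric}_\Omega=-\frac12\cD\log(\Omega/\mathrm{Leb})$, where $\mathrm{Leb}$ is the Lebesgue measure of a holomorphic chart. We define the \emph{concentration} $c$ and the trace over $\xi$ of a two-form $\varpi$ by
\begin{equation}\label{defc}
\theta\wedge dt\wedge(d\theta)^n=e^c\Omega,\qquad
n\,\theta\wedge dt\wedge(d\theta)^{n-1}\wedge\varpi=(\tr\varpi)\,e^c\Omega.
\end{equation}
On a level set, $-df\circ I=i(f_{\bar\alpha}\theta^{\bar\alpha}-f_\alpha\theta^\alpha)-(Nf)\theta$. Differentiating this gives
\begin{equation}\label{trD}
\tr\cD f=-(nN+\Lambda)f.
\end{equation}
Next, we prove a version of the curvature formula of Li and Luk \cite{LL}.

\begin{lemma}\label{Wform}
We have $2W=(nN+\Lambda)c+2\tr\mathrm{Ric}_\Omega+n(n+2)r$.
\end{lemma}

\begin{proof}
By continuity it suffices to work in a holomorphic chart in the interior of $X$. The form $\theta^0:=\theta+i\,dt$ has type $(1,0)$. After rotating the frame,
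\[
\zeta:=dz^1\wedge\dots\wedge dz^{n+1}=e^f\,\theta^0\wedge\theta^1\wedge\dots\wedge\theta^n
\]
with a real function $f$, and $-2f=c+\log(\Omega/\mathrm{Leb})+\mathrm{const}$. Restricting $d\zeta=0$ to a level set yields $\omega_\alpha{}^\alpha(Z_{\bar\beta})=f_{\bar\beta}$.

The field $T+iN$ has type $(0,1)$, so $\cL_{T+iN}\zeta=0$. By \eqref{dtheta}, $\cL_{T+iN}\theta^0=-ir\theta^0$. Evaluating on $(T,Z_1,\dots,Z_n)$, we get
\[
0=(T+iN)f-ir-\omega_\alpha{}^\alpha(T)+i(\cL_N\theta^\alpha)(Z_\alpha).
\]
Since $\cL_Nd\theta=-r\,d\theta$ on $\xi$, we have $2\re(\cL_N\theta^\alpha)(Z_\alpha)=-nr$. The form $i\omega_\alpha{}^\alpha$ is real, so the imaginary part of the last display reads $i\omega_\alpha{}^\alpha(T)=-Nf+\frac{n+2}2r$. Altogether,
\[
i\omega_\alpha{}^\alpha=-df\circ I+\tfrac{n+2}2\,r\theta
\]
on each level set. Hence $W=\tr\cD f+\frac{n(n+2)}2r$, and \eqref{trD} gives the claim.
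\end{proof}

Let $a>0$ and take $at$ as the new time variable. Then \eqref{flow} becomes $\partial_tJ=-2A$, $\partial_t\theta=-\frac2aW\theta$. By Lemmas \ref{corr} and \ref{Wform}, this is equivalent to the scalar equation
\begin{equation}\label{scalar}
\cE(t):=2W-ar=(nN+\Lambda)c+2\tr\mathrm{Ric}_\Omega+\mu r=0.
\end{equation}
The level sets have normal velocity $V=1/|dt|$, and \eqref{defc} says that $e^c=|dt|^{n+2}K_{\mathrm{Levi}}$, with a suitable normalization of the Levi determinant. So \eqref{scalar} is the system \eqref{coupled}.

\subsubsection*{Reformulation onto a Fixed Domain}

\begin{definition}
A CR structure $J_0$ on $(M,\xi)$ is \emph{locally embeddable} if every point has a neighborhood that is CR diffeomorphic to a smooth real hypersurface of $\C^{n+1}$. A \emph{collar} of $(M,J_0,\theta_0)$ is a formally integrable almost complex structure $I$ on $M\times[0,s_0)$, smooth up to the boundary, which induces $(\xi,J_0)$ on $M=M\times\{0\}$ and for which $ds\circ I$ restricts to a positive multiple of $\theta_0$. Here $s$ is the second coordinate.
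\end{definition}

By Lemma \ref{collar}, a collar exists exactly if $J_0$ is locally embeddable. Fix one. After multiplying $s$ by a positive function on $M$ and shrinking $s_0$, we have $ds\circ I=\theta_0$ on $M$.

A \emph{height function} is a smooth $\rho:Q\to[0,s_0)$ with $\rho(\cdot,0)=0$ and $\partial_t\rho>0$. The map $\Psi_\rho(x,t):=(x,\rho(x,t))$ is a diffeomorphism onto its image, on which we define $t_\rho$ by $t_\rho\circ\Psi_\rho=t$. If $t_\rho$ is admissible, we pull all the objects above back to $Q$ and set $P(\rho):=\cE(t_\rho)\circ\Psi_\rho$. The initial value problem becomes
\begin{equation}\label{height}
P(\rho)=0,\qquad \rho(\cdot,0)=0,\qquad \partial_t\rho(\cdot,0)=1.
\end{equation}

\begin{lemma}\label{formal}
Problem \eqref{height} has exactly one formal power series solution in $t$. For small $\tau$, it is the Taylor series of a height function $\bar\rho$ such that $t_{\bar\rho}$ is admissible and $P(\bar\rho)\in\cF$.
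\end{lemma}

\begin{proof}
The structure on a level set, and therefore $W$, $T$ and $N$, depend only on $\rho$, $\partial_t\rho$ and their spatial derivatives. In $r=-\cD t_\rho(T,N)$, the second derivatives of $t_\rho$ enter through $-\mathrm{Hess}\,t_\rho(T,T)-\mathrm{Hess}\,t_\rho(N,N)$, where the Hessian is taken in coordinates. Differentiating $\rho(x,t_\rho(x,s))=s$ twice shows that $\mathrm{Hess}\,t_\rho=-(\partial_t^2\rho/\partial_t\rho)\,dt_\rho\otimes dt_\rho$ up to terms without $\partial_t^2\rho$. Thus $P(\rho)+a\,\partial_t^2\rho/\partial_t\rho$ involves only $\rho$, $\partial_t\rho$ and their spatial derivatives. This determines the Taylor coefficients recursively. Borel's lemma provides $\bar\rho$. Admissibility holds at $t=0$ and hence for small $t$.
\end{proof}

\section{Short-Time Existence}\label{secEx}

This section solves \eqref{height}. We first fix the setting and compute the linearization. It is estimated in Section \ref{secEst} and inverted in Section \ref{secSplit}. The existence theorem follows in Section \ref{secMain}.

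\begin{ass}\label{assA}
\begin{enumerate}
\item[(i)] Let $0<a<2n(n+1)$. The upper bound is equivalent to $\mu>-n^2$.
\item[(ii)] Let a collar be fixed, and let $\bar\rho$ and $\tau$ be as in Lemma \ref{formal}.
\item[(iii)] Let $\rho\in\bar\rho+U$ with $U:=\{\psi\in\cF\mid\|\psi\|_{C^{k_0}(Q)}<\delta_0\}$. Here $k_0=k_0(n)$ is sufficiently large. The number $\delta_0$ is so small that $\partial_t\rho$, $s_0-\rho$ and the Levi forms have positive lower bounds independent of $\rho$.
\end{enumerate}
\end{ass}

Unless stated otherwise, constants in this section do not depend on $\rho$.

\begin{notation}\label{notA}
A \emph{coefficient} is a function on $Q$ that depends smoothly on the point and on the derivatives of $\rho$ up to some fixed order. Fix vector fields $Y_1,\dots,Y_\ell$, independent of $\rho$, which span $TQ$ everywhere. Their projections
\[
X_j:=Y_j-\theta(Y_j)T-dt(Y_j)N
\]
span $\xi$. A \emph{word} is a product of the fields $X_j$, which have weight one, and $N$, which has weight two. The class $\cO_j$ consists of the sums of coefficients times words of weight at most $j$, including the empty word. We set
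\[
|\phi|_{k,j}:=\sum_{w\text{ of weight}\,\leq j}\|w\phi\|_{H^k(Q)}.
\]
\end{notation}

Since $\theta([X_i,X_j])=-d\theta(X_i,X_j)$, and these functions have no common zero, we have $T\in\cO_2$ and hence $Y_j\in\cO_2$. Also $\Lambda\in\cO_2$. As $N$ preserves $\xi$, we have $[N,X_j]\in\cO_1$.

\begin{lemma}\label{lin}
We have $DP(\rho)\psi=L(-\psi/\partial_t\rho)$, where
\begin{equation}\label{L}
L-\big(aN^2+B\Lambda N+K\big)\in\cO_3.
\end{equation}
\end{lemma}

\begin{proof}
Vary the function $t$ on $X$ by $\phi$, and denote variations by a dot. Then $\dot\theta=d\phi\circ I$ and $d\dot\theta=-\cD\phi$. From \eqref{defc} and \eqref{trD},
\[
\dot c=\dot\theta(T)+N\phi-\tr\cD\phi=\big((n+2)N+\Lambda\big)\phi.
\]
For vector fields $Y,Y'$ we have $\cD\phi(Y,Y')=-Y(IY')\phi+Y'(IY)\phi+(I[Y,Y'])\phi$. So $\cD\phi(X_i,X_j)$ is given by an operator in $\cO_2$, and $\cD\phi(T,N)=(T^2+N^2)\phi$ modulo $\cO_2$. Varying $(d\theta)^{n+1}=(n+1)re^c\Omega$ gives
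\[
\dot r=-\cD\phi(T,N)-r\tr\cD\phi-r\dot c=-(T^2+N^2)\phi\quad\text{modulo }\cO_2.
\]
By \eqref{defc}, the variation of $\tr\varpi$ for a fixed form $\varpi$ involves only $d\phi$ and $\cD\phi|_\xi$, so it lies in $\cO_2$. Writing $\cE=\tr(2\mathrm{Ric}_\Omega-\cD c)+\mu r$, we obtain
\begin{equation}\label{splitform}
\dot\cE=(nN+\Lambda)\big((n+2)N+\Lambda\big)\phi-\mu(N^2+T^2)\phi\quad\text{modulo }\cO_2.
\end{equation}
Since $[N,\Lambda]\in\cO_2$, this has the form \eqref{L}. Finally, varying $\rho$ by $\psi$ varies $t_\rho$ by $\phi=-\psi/\partial_t\rho$, and the variation of $\Psi_\rho$ adds only the term $-\phi\,\partial_tP(\rho)$.
\end{proof}

The first term in \eqref{splitform} is a product of two heat operators. We connect it to $L$ by
\[
L_0:=(nN+\Lambda)\big((n+2)N+\Lambda\big),\qquad L_\sigma:=(1-\sigma)L_0+\sigma L,\qquad\sigma\in[0,1].
\]
Each $L_\sigma$ satisfies \eqref{L} with $a$ replaced by $(1-\sigma)n(n+2)+\sigma a$, also in the definition of $\mu$. These values stay in a compact subset of $(0,2n(n+1))$.

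\subsection{Estimates for the Linearized Problem}\label{secEst}

\begin{proposition}\label{base}
Under Assumptions \ref{assA}, we have $|\phi|_{0,4}\leq C\|L_\sigma\phi\|_{L^2(Q)}$ for all $\phi\in\cF$ and $\sigma\in[0,1]$. Moreover, if $L_\sigma\phi=0$ for $t\leq\tau'$, then $\phi=0$ for $t\leq\tau'$.
\end{proposition}

\begin{proof}
We use only \eqref{L}, so we drop the index $\sigma$. Identify the level sets by the flow of $N$. Then $\xi$ is fixed, and we write $\phi':=N\phi$. The constants below depend on finitely many derivatives of $\cR$, $r$ and the coefficients of $L$, which are bounded if $k_0$ is large. Set
\[
e_3:=\|\phi\|_3+\|\phi'\|_1,\qquad e_4:=\|\phi\|_4+\|\phi'\|_2.
\]
By \eqref{L},
\begin{equation}\label{plate}
\|a\phi''+B\Lambda\phi'+K\phi\|\leq\|L\phi\|+Ce_3,\qquad\text{so}\quad\|\phi''\|\leq C(\|L\phi\|+e_4).
\end{equation}
By \eqref{comm}, the commutator $[\Lambda,T]$ involves at most two derivatives along $\xi$. As $\mu>-n^2$, Lemma \ref{sub}(i) gives $\kappa>0$ with
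\begin{align}
\|\nabla\Lambda\phi\|^2+\mu\|\nabla T\phi\|^2&\geq\kappa\|\nabla\Lambda\phi\|^2-C\|\phi\|^2,\label{co1}\\
\la K\phi,\Lambda^2\phi\ra\geq\|\Lambda^2\phi\|^2+\mu\|T\Lambda\phi\|^2-Ce_3e_4&\geq\kappa\|\Lambda^2\phi\|^2-Ce_3e_4.\label{co2}
\end{align}
We use an energy of the kind familiar from damped plate equations,
\[
\mathcal H:=a\|\nabla\phi'\|^2+\|\nabla\Lambda\phi\|^2+\mu\|\nabla T\phi\|^2
+2\varepsilon a\la\nabla\phi',\nabla\Lambda\phi\ra+C_1\big(\|\phi\|^2+\|\phi'\|^2\big).
\]
For small $\varepsilon>0$ and large $C_1$, it is comparable to $e_3^2$ by \eqref{co1} and Lemmas \ref{interp} and \ref{sub}(ii).

When $\mathcal H$ is differentiated, the time derivatives of the metric, the measure, $\Lambda$ and $T$ contribute $O(e_3^2)$. Also $\la\nabla T\phi,\nabla T\phi'\ra=-\la T^2\phi,\Lambda\phi'\ra+O(e_3e_4)$. Up to errors $O\big(e_4(e_3+\|L\phi\|)\big)$, we therefore get from \eqref{plate}
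\begin{align*}
\tfrac12\mathcal H'&=\la a\phi''+K\phi,\Lambda\phi'\ra+\varepsilon\la a\phi'',\Lambda^2\phi\ra+\varepsilon a\|\Lambda\phi'\|^2\\
&=-(B-\varepsilon a)\|\Lambda\phi'\|^2-\varepsilon\la K\phi,\Lambda^2\phi\ra-\varepsilon B\la\Lambda\phi',\Lambda^2\phi\ra.
\end{align*}
Lemma \ref{sub}(ii) gives $e_4\leq C(\|\Lambda^2\phi\|+\|\Lambda\phi'\|+e_3)$. For small $\varepsilon$, estimate \eqref{co2} and Young's inequality now yield
\[
\mathcal H'+C^{-1}e_4^2\leq C\big(\mathcal H+\|L\phi\|^2\big).
\]
As $\mathcal H(0)=0$, Gronwall's lemma and \eqref{plate} give
\[
\int_0^{\tau'}\big(e_4^2+\|\phi''\|^2\big)\,dt\leq C\int_0^{\tau'}\|L\phi\|^2\,dt
\]
for every $\tau'\leq\tau$. Both claims follow.
\end{proof}

The higher order estimates rest on the fact that commuting a word with an arbitrary vector field lowers its weight.

\begin{proposition}\label{tame}
Under Assumptions \ref{assA}, there is $k_1=k_1(n)$ such that
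\[
|\phi|_{k,4}\leq C_k\Big(\|L_\sigma\phi\|_{H^k}+\big(1+\|\rho\|_{H^{k+k_1}}\big)\|L_\sigma\phi\|_{H^{n+5}}\Big)
\]
for all $k\geq n+5$, $\phi\in\cF$ and $\sigma\in[0,1]$.
\end{proposition}

\begin{proof}
\emph{Step 1: Commutators.} Let $\partial^i$ stand for any product of $i$ of the fields $Y_j$. Let $\cT_{k,j}$ consist of the finite sums of operators
\[
(\partial^{i_1}g_1)\cdots(\partial^{i_p}g_p)\,\partial^iw,\qquad i_1+\dots+i_p+i\leq k,
\]
with coefficients $g_1,\dots,g_p$ and a word $w$ of weight at most $j$.

Each $Z\in\{X_1,\dots,X_\ell,N\}$ is a combination $\sum g_jY_j$. By the Leibniz rule, $[Z,\partial^i]\in\cT_{i,0}$, provided that first derivatives of the $g_j$ are counted as coefficients. Induction on the length of a word $w$ of weight $1\leq j\leq4$ gives
\begin{equation}\label{wc}
w\partial^i-\partial^iw\in\cT_{i,j-1}.
\end{equation}
Next let $g$ be a coefficient and $w=Zw'$. Then $[\partial^i,g]w$ is a sum of terms $(\partial^{i'}g)\partial^{i-i'}Zw'$ with $i'\geq1$. Expanding $Z$ and counting first derivatives of $g$ as coefficients shows that these lie in $\cT_{i,j-1}$. Hence
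\begin{equation}\label{Lc}
[L_\sigma,\partial^i]\in\cT_{i,3}.
\end{equation}
Words have at most four letters here. So all coefficients that occur involve derivatives of $\rho$ up to an order $k_1$ independent of $i$. We require $k_0\geq k_1+n+5$. The Gagliardo--Nirenberg--Moser inequalities for products and compositions on $Q$ give, for $S\in\cT_{k,j}$ with $j\leq3$,
\begin{equation}\label{moser}
\|S\phi\|_{L^2}\leq C\big(|\phi|_{k,j}+\Theta_k\big),\qquad
\Theta_k:=\big(1+\|\rho\|_{H^{k+k_1}}\big)\|\phi\|_{C^3}.
\end{equation}

\emph{Step 2: Absorption.} Apply Proposition \ref{base} to $\partial^i\phi\in\cF$ for $i\leq k$. With \eqref{wc}--\eqref{moser}, we obtain
\begin{equation}\label{pre}
|\phi|_{k,4}\leq C\big(\|L_\sigma\phi\|_{H^k}+|\phi|_{k,3}+\Theta_k\big).
\end{equation}
Lemma \ref{interp}, applied to $\phi$ and $N\phi$ on each level set, gives $|\phi|_{0,3}\leq\varepsilon|\phi|_{0,4}+C_\varepsilon\|\phi\|_{H^1}$. Since $\|\phi\|_{H^2}\leq C|\phi|_{0,4}$, we may replace $H^1$ by $L^2$ here. Applying this to $\partial^i\phi$ and using \eqref{wc} yields
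\[
|\phi|_{k,j}\leq\varepsilon|\phi|_{k,4}+C|\phi|_{k,j-1}+C_\varepsilon\big(\|\phi\|_{H^k}+\Theta_k\big),\qquad j=1,2,3,
\]
with $C$ independent of $\varepsilon$. Moreover, $\|\phi\|_{H^{k+1}}\leq C(|\phi|_{k,2}+\Theta_k)$ because $Y_j\in\cO_2$. So \eqref{pre} improves to
\[
|\phi|_{k,4}+\|\phi\|_{H^{k+1}}\leq C\big(\|L_\sigma\phi\|_{H^k}+\|\phi\|_{H^k}+\Theta_k\big).
\]
The term $\|\phi\|_{H^k}$ can be dropped, by interpolation between $H^{k+1}$ and $L^2$ and by Proposition \ref{base}. For $k=n+5$, Sobolev's embedding gives $\Theta_k\leq C\|\phi\|_{H^k}$, so $\Theta_k$ can be dropped as well. Thus $\|\phi\|_{C^3}\leq C\|L_\sigma\phi\|_{H^{n+5}}$. Inserting this into $\Theta_k$ proves the claim for all $k$.
\end{proof}

\subsection{Solution of the Linearized Problem by Splitting}\label{secSplit}

\begin{proposition}\label{inv}
Under Assumptions \ref{assA}, the map $DP(\rho):\cF\to\cF$ is bijective. The map $(\rho,f)\mapsto DP(\rho)^{-1}f$ is continuous and tame.
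\end{proposition}

\begin{proof}
Fix $\rho$ and $f\in\cF$. The equation $L_0\phi=f$ splits into an equation for the linearized concentration $\dot c$ and one for the hypersurface,
\[
(nN+\Lambda)\dot c=f,\qquad\big((n+2)N+\Lambda\big)\phi=\dot c.
\]
After identifying the level sets by the flow of $N$, we solve them one after the other with Lemma \ref{heat}. Hence $L_0\cF=\cF$.

For $k\geq n+5$, let $\E_0^k$ be the closure of $\cF$ in $H^k(Q)$. Let $\E_1^k$ be its closure in the Banach space of functions with $|\phi|_{k,4}<\infty$, where words act in the sense of distributions. The operators $L_\sigma:\E_1^k\to\E_0^k$ are bounded. By Proposition \ref{tame}, they are bounded below uniformly in $\sigma$. The range of $L_0$ is closed and dense, so $L_0$ is bijective. By the method of continuity, so is $L=L_1$. For $f\in\cF$, the solutions obtained for different $k$ agree, and thus lie in $\bigcap_k\E_1^k=\cF$.

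Lemma \ref{lin} now gives the bijectivity of $DP(\rho)$, and Proposition \ref{tame} gives tame estimates for the inverse. Continuity follows from these estimates and the identity
\[
DP(\tilde\rho)^{-1}\tilde f-\psi=DP(\tilde\rho)^{-1}\big[\tilde f-f+\big(DP(\rho)-DP(\tilde\rho)\big)\psi\big],\qquad\psi:=DP(\rho)^{-1}f.\qedhere
\]
\end{proof}

\subsection{Existence and Uniqueness for the Flow}\label{secMain}

\begin{theorem}\label{thmA}
Let $(M,J_0,\theta_0)$ be a smooth closed strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\geq3$, and let $0<a<2n(n+1)$. Then
\[
\partial_tJ=-2aA,\qquad\partial_t\theta=-2W\theta,\qquad(J,\theta)(0)=(J_0,\theta_0)
\]
has a smooth solution on $M\times[0,\tau]$ for some $\tau>0$ if and only if $J_0$ is locally embeddable. This is always the case for $n\geq2$. Any two solutions agree on their common interval of existence.
\end{theorem}

\begin{proof}
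We rescale time as in Section \ref{secGeo}.

\emph{Step 1: Necessity.} A solution defines a collar by Lemma \ref{corr}(ii). So $J_0$ is locally embeddable by Lemma \ref{collar}(i).

\emph{Step 2: Existence.} For $n\geq2$, the theorem of Boutet de Monvel \cite{BdM} embeds $(M,J_0)$ into a complex Euclidean space, and linear projections give local embeddings into $\C^{n+1}$. Now let $J_0$ be locally embeddable, fix a collar and adopt Assumptions \ref{assA}.

The map $\psi\mapsto P(\bar\rho+\psi)$ sends $U$ into $\cF$. As a nonlinear differential operator, it is smooth and tame. By Proposition \ref{inv} and Theorem \ref{NM}, it maps a neighborhood $U'$ of $0$ diffeomorphically onto a convex neighborhood of $P(\bar\rho)$. By \eqref{cut}, this neighborhood contains $(1-\chi(t/\varepsilon))P(\bar\rho)$ for small $\varepsilon$. If $\psi$ is the preimage of this function, then $\bar\rho+\psi$ solves \eqref{height} for small $t$. Lemma \ref{corr}(i) turns it into a solution of the flow.

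\emph{Step 3: Uniqueness for \eqref{height}.} Let $\rho_0,\rho_1$ solve \eqref{height} near $t=0$. By Lemma \ref{formal}, they have the same Taylor series as $\bar\rho$. So $\psi_j:=\chi(t/\varepsilon)(\rho_j-\bar\rho)\in U'$ for small $\varepsilon$. The functions $f_j:=P(\bar\rho+\psi_j)$ vanish for $t\leq\tau'$ with some $\tau'>0$. Let $\psi_\sigma\in U'$ be the preimage of $(1-\sigma)f_0+\sigma f_1$. Then
\[
DP(\bar\rho+\psi_\sigma)\,\partial_\sigma\psi_\sigma=f_1-f_0.
\]
By Proposition \ref{base}, $\partial_\sigma\psi_\sigma=0$ for $t\leq\tau'$. Hence $\rho_0=\rho_1$ for small $t$.

\emph{Step 4: Uniqueness for the flow.} Any solution defines a collar on which $\cE(t)=0$. Lemma \ref{collar}(ii) identifies this collar near $M$ with the fixed one. There, $t$ becomes $t_\rho$ for a solution $\rho$ of \eqref{height}, and $(J,\theta)$ is recovered from $t_\rho$ by Lemma \ref{corr}(i). By Step 3, two solutions agree for a short time. The same argument applies at every time at which they agree, and the set of such times is closed. So they agree on their common interval.
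\end{proof}

\begin{remark}
For $n=1$, the condition holds for all globally embeddable and all real-analytic structures, including the Rossi spheres. It fails for the examples of Nirenberg and of Jacobowitz and Tr\`eves, see \cite{JT}.
\end{remark}

\section{Non-Existence}\label{secNon}

We now show that for $a<0$, the existence of a solution forces inequalities between high derivatives of the initial values, which generic contact forms violate.

\begin{ass}\label{assB}
Let $a<0$, so that $\mu>0$. Let $m\geq1$ and $l\geq2$ be integers and $k:=2l+2$. Let $(J,\theta)$ solve \eqref{flow} on $[0,1/m]$ with
\[
|\cR|+|\nabla\cR|\leq m,\qquad\int_M\theta\wedge(d\theta)^n\leq m.
\]
\end{ass}

Constants in Sections \ref{secEvo} and \ref{secApr} depend only on $n,a,m,k$, unless another dependence is indicated.

\begin{notation}\label{notB}
We set $x_j:=1+\|\cR\|_j$ and $q:=2\im A_{\alpha\beta,\bar\alpha\bar\beta}$. An \emph{expression of order $j$} is linear, with constant coefficients, in derivatives of $\cR$ of total order $j$. Here $\nabla$ counts once, while $\nabla_0$ and $\partial_t$ count twice. For two such expressions, $S\equiv S'$ means that $S-S'$ is a sum of products $\nabla^{j_1}\cR*\dots*\nabla^{j_p}\cR$ with $j_1+\dots+j_p\leq j-2$.
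\end{notation}

By \eqref{comm} and \eqref{tcomm}, the relation $\equiv$ is preserved by differentiation, and $\nabla_0$ and $\partial_t$ commute with all derivatives modulo $\equiv$. By Lemma \ref{interp} and H\"older's inequality, a product containing at most $j$ derivatives $\nabla$ has $L^2$ norm at most $Cx_j$. In particular, $S\equiv S'$ in order $j$ implies $\|S-S'\|\leq Cx_{j-2}$. Lemma \ref{interp} and repeated use of Lemma \ref{sub}(ii) also give
\begin{equation}\label{xs}
x_{k-1}\leq Cx_k^{1-1/k},\qquad
\|\nabla^{2j}S\|\leq C\big(\|\Lambda^jS\|+x_{k-1}\big)\quad\text{for $S$ of order }k-2j.
\end{equation}

\subsection{Equations for Curvature and Torsion}\label{secEvo}

\begin{lemma}\label{evo}
Under Assumptions \ref{assB},
\[
\partial_tW\equiv aq-B\Lambda W,\qquad\partial_tq\equiv-KW,\qquad
\partial_tA_{\alpha\beta}\equiv-ia\nabla_0A_{\alpha\beta}-2iW_{\alpha\beta}.
\]
\end{lemma}

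\begin{proof}
The first and third relations are \eqref{var} with $E=-aA$ and $\eta=-W$. Put $\Box:=\nabla_{\bar\alpha}\nabla_\alpha$, which equals $\frac12(inT-\Lambda)$ on functions. By \eqref{comm}, $W_{\alpha\beta\bar\alpha\bar\beta}\equiv\Box(\Box+iT)W$, so
\[
4\re W_{\alpha\beta\bar\alpha\bar\beta}\equiv\big(\Lambda^2-n(n+2)T^2\big)W.
\]
The third relation and \eqref{bianchi} now give
\[
\partial_tq\equiv-2aT\re A_{\alpha\beta,\bar\alpha\bar\beta}-4\re W_{\alpha\beta\bar\alpha\bar\beta}
\equiv-aT^2W-\big(\Lambda^2-n(n+2)T^2\big)W=-KW.\qedhere
\]
\end{proof}

The quantities $W$, $q$ and $\nabla_0A$ control all of $\cR$.

\begin{lemma}\label{coer}
Under Assumptions \ref{assB},
\[
x_k\leq C\big(\|\Lambda^{l+1}W\|+\|\Lambda^lq\|+\|\nabla_0\Lambda^lA\|+x_{k-1}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{bianchi} and \eqref{comm}, $A_{\alpha\beta,\gamma\nu}$ is totally symmetric modulo $\equiv$. Reordering four derivatives of $A$ produces only terms $1*\nabla^2\nabla_0A$ modulo $\equiv$. Since $2A_{\gamma\nu,\bar\gamma\bar\nu}=TW+iq$, we get
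\[
\Lambda^2A_{\alpha\beta}\equiv2\nabla_\alpha\nabla_\beta(TW+iq)+1*\nabla^2\nabla_0A.
\]
Similarly, up to terms $1*\nabla^4A$ and modulo $\equiv$, the derivatives in $\nabla^4R$ commute, and this tensor is symmetric in all unbarred and in all barred indices. Therefore
\[
\Lambda^2R_{\alpha\bar\beta\gamma\bar\nu}\equiv4W_{\alpha\gamma\bar\beta\bar\nu}+1*\nabla^4A.
\]
Apply $\Lambda^{l-1}$ to both relations. By \eqref{xs}, the first one bounds $\|\nabla^kA\|$ by the right hand side of the claim. The second one then bounds $\|\nabla^kR\|$.
\end{proof}

\subsection{A Constraint on the Initial Values}\label{secApr}

We introduce the expressions
\begin{equation}\label{zp}
z:=Bq-\Lambda W,\qquad p:=B\mu T^2W-a\Lambda q,\qquad y:=\Lambda^{l-1}z,\qquad v:=\Lambda^{l-2}p.
\end{equation}
By Lemma \ref{evo}, $\partial_tz\equiv p$. Both $y$ and $v$ have order $k-2$. The function $z$ is an intrinsic substitute for the height function: as we shall see, a change of the contact form does not affect it to leading order.

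\begin{proposition}\label{apriori}
Under Assumptions \ref{assB}, for every $\delta\in(0,1)$ there is a constant $C_\delta$ such that
\[
\|\nabla v\|^2\leq C\|\nabla y\|^2+C\delta\,x_{k-1}^2+C_\delta\qquad\text{at }t=0,
\]
where $C$ is independent of $\delta$.
\end{proposition}

\begin{proof}
We construct a functional of size $x_{k-1}^2$ that grows at rate $x_k^2$. In the following, $\mathrm{err}$ denotes any quantity bounded in absolute value by $Cx_kx_{k-1}$. This covers the terms that arise from $\equiv$ and from the time derivative of the measure.

\emph{Step 1: A monotone quantity.} Let $f,g$ be real scalar expressions of order $k-2$ with
\begin{equation}\label{pair}
\partial_tf\equiv\Lambda g,\qquad\partial_t\Lambda g\equiv-B\Lambda^2g-aKf.
\end{equation}
Then $\cQ(f,g):=\la\nabla f,\nabla g\ra+\frac B2\|\nabla f\|^2$ satisfies
\begin{equation}\label{Qprime}
\cQ(f,g)'=\|\Lambda g\|^2-a\la Kf,f\ra+\mathrm{err}\geq\|\Lambda g\|^2+|a|\,\|\Lambda f\|^2+\mathrm{err},
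\end{equation}
because $\la Kf,f\ra=\|\Lambda f\|^2+\mu\|Tf\|^2$. By Lemma \ref{evo}, both $W$ and $q$ are annihilated modulo $\equiv$ by $\partial_t^2+B\Lambda\partial_t+aK$. Hence \eqref{pair} holds for
\[
(f,g)=\big(\Lambda^lW,\ \Lambda^{l-1}(aq-B\Lambda W)\big)\qquad\text{and for}\qquad(f,g)=(y,v).
\]

\emph{Step 2: Control of all derivatives.} Let $\cQ_1$ be the functional for the first pair. By \eqref{Qprime},
\[
\cQ_1'\geq C^{-1}\big(\|\Lambda^{l+1}W\|^2+\|\Lambda^lq\|^2\big)+\mathrm{err}.
\]
Let $S$ be the tensor with components $\Lambda^lA_{\alpha\beta}$. As $i\nabla_0$ is symmetric, Lemma \ref{evo} and \eqref{xs} give
\[
\la i\nabla_0S,S\ra'=2\re\la i\nabla_0S,\,-ai\nabla_0S+1*\nabla^kW\ra+\mathrm{err}
\geq|a|\,\|\nabla_0S\|^2-C\|\Lambda^{l+1}W\|^2+\mathrm{err}.
\]
For a small constant $\varepsilon_1>0$, Lemma \ref{coer} shows that $\Phi_1:=\cQ_1+\varepsilon_1\la i\nabla_0S,S\ra$ satisfies
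\begin{equation}\label{Phi1}
\Phi_1'\geq C^{-1}x_k^2+\mathrm{err},\qquad|\Phi_1|\leq Cx_{k-1}^2.
\end{equation}
For the second bound, express $\nabla_0$ by \eqref{comm} and integrate by parts.

\emph{Step 3: A positive term.} We have $\partial_tv\equiv-B\Lambda v-aK\Lambda^{l-2}z$. By \eqref{xs}, the norm of the right hand side is at most $C(\|\Lambda v\|+\|\Lambda y\|+x_{k-1})$. Thus
\[
\big(\|\nabla v\|^2\big)'\geq-C\big(\|\Lambda v\|^2+\|\Lambda y\|^2\big)+\mathrm{err}.
\]
By \eqref{Qprime}, there is a constant $\varepsilon_2>0$ such that $\Phi_2:=\cQ(y,v)+\varepsilon_2\|\nabla v\|^2$ satisfies
\begin{equation}\label{Phi2}
\Phi_2'\geq\mathrm{err},\qquad|\Phi_2|\leq Cx_{k-1}^2,\qquad
\Phi_2\geq\tfrac{\varepsilon_2}2\|\nabla v\|^2-C\|\nabla y\|^2.
\end{equation}

\emph{Step 4: Blow-up.} Let $\Phi:=\Phi_2+\delta\Phi_1$. By \eqref{xs}, we have $|\mathrm{err}|\leq Cx_k^{2-1/k}$ and $|\Phi|\leq Cx_k^{2-2/k}$. So \eqref{Phi1}, \eqref{Phi2} and Young's inequality yield
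\[
\Phi'\geq C_\delta^{-1}|\Phi|^{k/(k-1)}-C_\delta\qquad\text{on }[0,1/m].
\]
The exponent exceeds one. If $\Phi(0)$ were larger than a constant depending only on $C_\delta$, $k$ and $m$, then $\Phi$ would become infinite before time $1/m$. Hence $\Phi(0)\leq C_\delta$ with a new constant. The claim follows from \eqref{Phi1} and \eqref{Phi2}.
\end{proof}

\subsection{Generic Non-Existence}

\begin{theorem}\label{thmB}
Let $(M,J_0,\theta_0)$ be a smooth closed strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\geq3$, and let $a<0$. The set of $u\in C^\infty(M)$ for which
\[
\partial_tJ=-2aA,\qquad\partial_t\theta=-2W\theta,\qquad(J,\theta)(0)=(J_0,e^u\theta_0)
\]
has a smooth solution on $M\times[0,\tau]$ for some $\tau>0$ is meagre in $C^\infty(M)$. In particular, the torsion flow $\partial_tJ=2A$, $\partial_t\theta=-2W\theta$ has no short time solution for a dense set of initial contact forms.
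\end{theorem}

\begin{proof}
The set in question is the union of the sets $\mathcal S_m$ of those $u$ for which there is a solution as in Assumptions \ref{assB}. We show that each $\mathcal S_m$ is nowhere dense. The last assertion then follows from Baire's theorem.

Suppose that $\overline{\mathcal S_m}$ has an interior point. After changing $\theta_0$, we may assume that this point is $0$. Then there is $k=2l+2\geq6$ such that $\overline{\mathcal S_m}$ contains every smooth $u$ with sufficiently small $C^k$ norm. The inequality of Proposition \ref{apriori} involves only the initial values, and both sides are continuous in $u$. So it holds on all of $\overline{\mathcal S_m}$.

Choose $\varphi\in C^\infty(M)$ such that $\nabla\varphi$ does not vanish identically, and set
\[
u=u_\lambda:=\lambda^{-k-1/2}\cos(\lambda\varphi),\qquad\lambda\to\infty.
\]
Then $u_\lambda\to0$ in $C^k$ and $\|u_\lambda\|_{C^{k+1}}=O(\lambda^{1/2})$. Quantities belonging to $e^u\theta_0$ carry a hat, and all others belong to $\theta_0$. Let $\{j\}$ denote any smooth function of the point and of the ordinary derivatives of $u$ up to order $j$. By \eqref{conf},
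\[
\hat W=(n+1)e^{-u}\Lambda u+\{1\},\qquad\hat q=\tfrac12e^{-2u}\Lambda^2u+\{3\}.
\]
As $B=2(n+1)$, the leading terms in $\hat z$ cancel. Since $\hat T^2\hat W=\{4\}$, we obtain from \eqref{zp}
\[
\hat z=\{3\},\qquad\hat p=\tfrac{|a|}2e^{-3u}\Lambda^3u+\{5\},
\]
and therefore
\[
\nabla\hat y=\{k\},\qquad\nabla\hat v=\tfrac{|a|}2e^{-(l+1)u}\,\nabla\Lambda^{l+1}u+\{k\}.
\]
The terms $\{k\}$ stay bounded as $\lambda\to\infty$, while
\[
\lambda^{-1}\|\nabla\Lambda^{l+1}u_\lambda\|^2\to\tfrac12\int_M|\nabla\varphi|^{2k+2}\,\theta_0\wedge(d\theta_0)^n>0
\]
by the Riemann--Lebesgue lemma. Finally, $\hat\nabla^{k-1}\hat\cR$ is affine in the derivatives of $u$ of order $k+1$, with bounded coefficients. So $\hat x_{k-1}^2=O(\lambda)$.

Proposition \ref{apriori} now gives $\kappa\lambda\leq C'+C'\delta\lambda+C_\delta$ for large $\lambda$, where $\kappa>0$ and $C'$ are independent of $\delta$ and $\lambda$. For $\delta<\kappa/C'$ this is a contradiction.
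\end{proof}

\appendix
\section{Appendix}

\subsection{Interpolation and Subelliptic Estimates}

Let $(M,J,\theta)$ be a closed pseudohermitian manifold and $S$ a smooth tensor.

\begin{lemma}[Interpolation]\label{interp}
For $0<j<k$, with constants depending only on $n$, $k$ and the rank of $S$,
\[
\|\nabla^jS\|\leq C\|\nabla^kS\|^{j/k}\|S\|^{1-j/k},\qquad
\|\nabla^jS\|_{L^{2k/j}}\leq C\|\nabla^kS\|^{j/k}\|S\|_{L^\infty}^{1-j/k}.
\]
\end{lemma}

\begin{proof}
This is Hamilton's argument \cite[Section 12]{H1}. The connection is metric and horizontal divergences integrate to zero. So $\int|\nabla S|^{2s}\leq C\int|S||\nabla^2S||\nabla S|^{2s-2}$ for $s\geq1$. H\"older's inequality gives $\|\nabla S\|_{L^{2s}}^2\leq C\|S\|_{L^{s_1}}\|\nabla^2S\|_{L^{s_2}}$ whenever $1/s=1/s_1+1/s_2$. Hence the sequences $\|\nabla^jS\|$ and $\|\nabla^jS\|_{L^{2k/j}}$ are logarithmically convex in $j$ up to constants, which gives the claim.
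\end{proof}

Let $[S]_k$ be the sum of the $L^2$ norms of all products $|\nabla^{j_1}\cR|\cdots|\nabla^{j_p}\cR|\,|\nabla^jS|$ with $p\geq0$, $j_i\geq1$ and $j_1+\dots+j_p+j\leq k$. Estimates of the following type go back to Folland and Stein \cite{FS}. We include a proof because we need to control the constants.

\begin{lemma}[Subelliptic Estimates]\label{sub}
Suppose that $|\cR|+|\nabla\cR|\leq m$. For $\varepsilon>0$ and $k\geq0$, with constants depending only on $n,m,\varepsilon,k$ and the rank of $S$,
\begin{enumerate}
\item[(i)] $n\|\nabla^j\nabla_0S\|\leq(1+\varepsilon)\|\nabla^j\Lambda S\|+C\|S\|$ for $j=0,1$,
\item[(ii)] $\|\nabla^{k+2}S\|\leq C\big(\|\nabla^k\Lambda S\|+[S]_{k+1}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Ad (i).} The operator $\Lambda$ is subelliptic, so it has an orthonormal basis of smooth eigensections. For $\kappa\geq1$ put $\|S\|_{(s)}:=\|(\Lambda+\kappa)^{s/2}S\|$, and let $D:=in\nabla_0$. By \eqref{comm}, the operators $\Lambda-D$ and $\Lambda+D$ differ from the nonnegative operators $-2\nabla_{\bar\alpha}\nabla_\alpha$ and $-2\nabla_\alpha\nabla_{\bar\alpha}$ by bounded terms. For large $\kappa$ we get $|\la DS,S\ra|\leq\|S\|_{(1)}^2$. As $D$ is symmetric, this means
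\[
\|DS\|_{(-1)}\leq\|S\|_{(1)}.
\]
Next, $\la[\Lambda,\nabla_0]S,S'\ra=\la[\nabla,\nabla_0]S,\nabla S'\ra+\la\nabla S,[\nabla,\nabla_0]S'\ra$. By \eqref{comm}, it follows that $\|[\Lambda,D]S\|_{(-1)}\leq C_0\|S\|_{(1)}$ with $C_0$ independent of $\kappa$. Therefore
\[
\|DS\|_{(1)}=\|(\Lambda+\kappa)DS\|_{(-1)}\leq\|S\|_{(3)}+C_0\|S\|_{(1)}\leq(1+C_0/\kappa)\|S\|_{(3)}.
\]
Complex interpolation in this Hilbert scale gives $\|DS\|\leq(1+C_0/\kappa)\|S\|_{(2)}$. Now choose $\kappa$ large and use the spectral theorem, noting that $\|\Lambda^{1+j/2}S\|=\|\nabla^j\Lambda S\|$ for $j=0,1$.

\emph{Ad (ii).} By \eqref{comm}, $[\Lambda,\nabla]S=1*\nabla\nabla_0S+\cR*\nabla S+\nabla\cR*S$. Integrating by parts,
\[
\|\nabla^2S\|^2=\la\Lambda\nabla S,\nabla S\ra\leq\|\Lambda S\|^2+C\|\nabla_0S\|\,\|\nabla^2S\|+C\|S\|_1^2.
\]
With (i), this proves the case $k=0$. Applying that case to $\nabla^kS$ and commuting gives
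\[
\|\nabla^{k+2}S\|\leq C\big(\|\nabla^k\Lambda S\|+\|\nabla^k\nabla_0S\|+[S]_{k+1}\big).
\]
For $k=1$, the middle term is estimated by (i). For $k\geq2$, induction and \eqref{comm} yield
\[
\|\nabla^k\nabla_0S\|\leq C\big(\|\nabla^{k-2}\Lambda\nabla_0S\|+[\nabla_0S]_{k-1}\big)
\leq C\big(\|\nabla^k\Lambda S\|+[S]_{k+1}\big).\qedhere
\]
\end{proof}

\subsection{Solvability Results}

The first result is classical. It applies to time dependent sub-Laplacians, which can be written as sums of squares plus a vector field by a partition of unity.

\begin{lemma}[Degenerate Heat Equations]\label{heat}
Let $V_0,\dots,V_d$ be smooth time dependent vector fields on $M$. For $f\in\cF$, the equation $\partial_t\phi=\sum_{j\geq1}V_j^2\phi+V_0\phi+f$ has a solution $\phi\in\cF$.
\end{lemma}

\begin{proof}
Add to $V_1,\dots,V_d$ the multiples by $\varepsilon\in(0,1)$ of finitely many fields spanning $TM$. The resulting equation is strictly parabolic and has a smooth solution with $\phi(0)=0$. For a differential operator $D$ of order $k$ on $M$,
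\[
[V_j^2,D]=2V_j[V_j,D]+[[V_j,D],V_j],
\]
and both commutators on the right have order at most $k$. Test the equation for $D\phi$ with $D\phi$ and integrate by parts. The terms containing $V_jD\phi$ are absorbed by $-\sum_j\|V_jD\phi\|^2$. Thus $\frac d{dt}\|\phi\|_{H^k(M)}^2\leq C_k\big(\|\phi\|_{H^k(M)}^2+\|f\|_{H^k(M)}^2\big)$, uniformly in $\varepsilon$. The equation bounds the time derivatives, so a subsequence converges smoothly as $\varepsilon\to0$. The limit vanishes to infinite order at $t=0$ because $f$ does.
\end{proof}

\begin{theorem}[Nash--Moser, {\cite[Theorems II.3.1.1 and III.1.1.1]{H2}}]\label{NM}
Let $F$ be a smooth tame map from an open subset $U$ of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that $DF(\psi)$ is bijective for every $\psi\in U$ and that $(\psi,f)\mapsto DF(\psi)^{-1}f$ is continuous and tame. Then $F$ is locally invertible, and its local inverses are smooth and tame.
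\end{theorem}

\subsection{Results for Collars}

We use two known theorems. By Hanges and Jacobowitz \cite{HJ}, see also Catlin \cite{Ca}, a formally integrable almost complex structure that is smooth up to a strictly pseudoconvex boundary has holomorphic coordinates, smooth up to the boundary, near each boundary point. By Lewy's extension theorem, see e.g.\ \cite{BER}, a germ of a smooth CR function on a strictly pseudoconvex hypersurface in $\C^{n+1}$ extends uniquely to a germ of a holomorphic function on the pseudoconvex side, smooth up to the boundary. The following consequence is essentially known, cf.\ \cite{Dw}.

\begin{lemma}\label{collar}
\begin{enumerate}
\item[(i)] A collar of $(M,J_0,\theta_0)$ exists if and only if $J_0$ is locally embeddable.
\item[(ii)] For any two collars, the identity of $M$ extends to a diffeomorphism between neighborhoods of $M$ that intertwines the almost complex structures.
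\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lewy's theorem to a germ of a CR diffeomorphism between two strictly pseudoconvex hypersurfaces. At the boundary, the differential of the extension is complex linear and injective on a real hyperplane, so it is invertible. It preserves the pseudoconvex side, as this side is determined by the sign of the Levi form. So the germ extends uniquely to a biholomorphism of the pseudoconvex sides which is a diffeomorphism up to the boundary.

The boundary of a collar is strictly pseudoconvex, since $\cD(-s)=d(ds\circ I)$ is positive on $\xi$. The coordinates of \cite{HJ} restrict to local embeddings of $J_0$. In such coordinates for two collars, the identity of $M$ extends locally. By uniqueness of the germs and compactness of $M$, these extensions fit together near $M$. This proves (ii) and one implication in (i).

Now let $J_0$ be locally embeddable. By the first paragraph, the germs of the closed pseudoconvex sides of different local embeddings are canonically identified. Germs of smooth functions on them therefore form a sheaf on $M$. This sheaf has partitions of unity, obtained from cut-off functions in finitely many charts. Embed $M$ smoothly in a Euclidean space and let $\pi$ be a tubular retraction. By a partition of unity, there are global sections $\iota$ and $s$ such that $\iota$ extends the embedding and $s$ is a nonnegative defining function of $M$. The map $(\pi\circ\iota,s)$ identifies the pseudoconvex sides with germs of $M\times[0,\infty)$, compatibly with the identifications above. The transported complex structures agree as germs along $M$. By compactness, they define a collar on $M\times[0,s_0)$ for small $s_0$.
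\end{proof}

\end{document}
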